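\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\vect}{vec}
\allowdisplaybreaks

\title{Compressed Sensing with Adversarial Sparse Noise\\ Beyond the L1 Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

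\begin{document}
\maketitle

\begin{abstract}
A $k$-sparse vector in $\R^n$ is observed through Gaussian measurements. An adversary overwrites an $\eta$ fraction of the responses and adds bounded noise to the rest. Karmalkar and Price showed that L1 regression recovers the vector for $\eta<\eta_0\approx0.239$, and asked whether a polynomial time algorithm can handle every $\eta<1/2$.

We give such an algorithm, and determine how many measurements the task requires. There are universal thresholds $\eta_0=\tau_1<\tau_2\le\tau_3\le\cdots$, tending to $1$, such that for $j\ge2$ and $\tau_{j-1}\le\eta<\tau_j$ our algorithm uses $\min(k,\sqrt n)^j$ measurements up to logarithmic factors. We prove a matching lower bound for statistical query algorithms and low-degree tests. Since $\tau_{10}>1/2$, every $\eta<1/2$ can be handled with $O((k\log n)^{10})$ measurements. Since $\tau_2>0.31$, dense vectors can be recovered from $O(n)$ measurements with $31\%$ corruptions. For $\eta\ge1/2$ the algorithm returns a list of at most $1/(1-\eta)$ vectors.
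\end{abstract}

\section{Introduction}

In sparse robust linear regression we observe
\begin{equation}\label{eq:model}
y=Xw^*+\zeta+d,
\end{equation}
where $X\in\R^{m\times n}$ has i.i.d.\ $N(0,1)$ entries, $w^*$ is $k$-sparse, $\zeta$ is $\eta m$-sparse, and $d$ is dense noise. An adversary chooses $w^*$, $\zeta$ and $d$ after seeing $X$. Karmalkar and Price~\cite{KP} proved that L1 regression achieves error $O(\|d\|_1/m)$ from $O(k\log\frac{en}{k})$ measurements whenever
\[
\eta<\eta_0:=2\bigl(1-\Phi(\sqrt{2\log2})\bigr)\approx0.239,
\]
and that it fails above $\eta_0$. Exhaustive search works for all $\eta<1/2$ with the same number of measurements. They left open whether a polynomial time algorithm can reach $1/2$.

We show that it can, at the price of more measurements. The price is governed by a one-dimensional question: how often must one change the label of a Gaussian to hide its first $j$ moments?

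\begin{definition}\label{def:tau}
For $j\ge1$, let $\tau_j$ be the infimum of $\Pr[Y\ne Z]$ over pairs of real random variables such that $Z\sim N(0,1)$ and $\E[Z^i\mid Y]=\E Z^i$ for $i=1,\dots,j$.
\end{definition}

\begin{proposition}\label{prop:values}
We have $\tau_1=\eta_0$, \ $0.31<\tau_2<0.32$, \ $\tau_5<\frac12<\tau_{10}$, \ and $1-\tau_j=\Theta(j^{-1/2})$.
\end{proposition}

Throughout, $n\ge3$ and $1\le k\le n$. Put
\[
M_1=k\log\tfrac{en}{k},\qquad M_2=\min\{(k\log n)^2,\,n\},\qquad M_j=\min\{(k\log n)^j,\,n^{j/2}\log^3n\}\quad(j\ge3).
\]

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $j\ge1$ and $0\le\eta<\tau_j$. There are a constant $C=C(\eta,j)$ and an algorithm such that, if $m\ge CM_j$, the following holds with probability $1-e^{-m/(CM_j)}$ over $X$. Let $w^*$ be any $k$-sparse vector, and let $y\in\R^m$ and $\sigma\ge0$ satisfy
\begin{equation}\label{eq:inliers}
|y_t-\ip{x_t}{w^*}|\le\sigma\quad\text{for at least $(1-\eta)m$ rows $x_t$ of $X$.}
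\end{equation}
Given $X,y,k$ and an integer $T\ge1$, the algorithm runs in time $CT(mn^j)^{O(1)}$ and returns at most $\lfloor1/(1-\eta)\rfloor$ vectors, one of which satisfies
\[
\|\widehat w-w^*\|_2\le C\sigma+2^{-T}\|w^*\|_2 .
\]
If $j=1$, or if $j=2$ and $m\ge Cn$, the probability improves to $1-e^{-\Omega(m)}$.
\end{theorem}

For $\eta<1/2$ the output is a single vector. The algorithm does not need to know $\sigma$ or any norm of $w^*$. In model~\eqref{eq:model}, Markov's inequality gives~\eqref{eq:inliers} with $\eta+\eps$ in place of $\eta$ and $\sigma=\|d\|_1/(\eps m)$. Thus $j=1$ recovers the threshold, sample size and error of~\cite{KP}, while $j=10$ and $j=2$ give the following.

\begin{corollary}[Sparse Case]
In model~\eqref{eq:model}, for every fixed $\eta<1/2$, a polynomial time algorithm achieves error $O(\|d\|_1/m)+2^{-T}\|w^*\|_2$ from $O((k\log n)^{10})$ measurements, with probability $0.99$. For $\eta\le0.31$, $O((k\log n)^2)$ measurements suffice.
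\end{corollary}

\begin{corollary}[Dense Case]
For $\eta\le0.31$ and $m\ge Cn$, the same error is achieved in polynomial time for all $w^*\in\R^n$, with probability $1-e^{-\Omega(m)}$.
\end{corollary}

\paragraph*{The thresholds are tight.}
One would most like to reach $\eta<1/2$ in polynomial time with $O(k\log\frac{en}k)$ measurements. We rule this out in two standard restricted models, even when $d=0$. In fact the exponent in Theorem~\ref{thm:main} is optimal in these models for every $\eta$.

Recall that a $\mathrm{VSTAT}(m)$ oracle~\cite{FGRVX} takes a $[0,1]$-valued function of one sample, with mean $\mu$, and returns $\mu$ up to error $\max\{1/m,\sqrt{\mu(1-\mu)/m}\}$. It models the accuracy available from $m$ samples.

\begin{theorem}[Lower Bound]\label{thm:lower}
Let $j\ge2$, $\kappa=\min(k,\sqrt n)$, and let $p,m\ge1$ be integers with $m\le\bigl(\kappa/(C_jp^{3/2})\bigr)^j$ for a large enough constant $C_j$. There are distributions $P_w$ of $(x,y)$, indexed by $k$-sparse unit vectors, with $x\sim N(0,I_n)$ and $\Pr[y\ne\ip xw]=\tau_{j-1}$, for which the following hold when $w$ is a uniformly random $k$-sparse unit vector.
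\begin{enumerate}
\item There is a $\mathrm{VSTAT}(m)$ oracle for $P_w$ such that any algorithm making at most $2^p$ queries and returning at most $2^p$ vectors returns one within distance $1/2$ of $w$ with probability at most $3\cdot5^{-p}$.
\item Let $Q$ be the distribution with the same marginals in which $x$ and $y$ are independent. Let $F(X,y)$ be a polynomial of degree at most $p$ in $X$, whose coefficients are arbitrary square-integrable functions of $y$. Then
$|\E_w\E_{P_w^m}F-\E_{Q^m}F|\le\frac1{10}(\Var_{Q^m}F)^{1/2}$.
\end{enumerate}
\end{theorem}

Taking $p=\lceil\log^2n\rceil$ gives the table below. The last two rows are tight up to logarithmic factors in these models.
\begin{center}
\begin{tabular}{l|l|l}
corrupted fraction & measurements, $k\le\sqrt n$ & measurements, $k=n$\\\hline
$\eta<\eta_0\approx0.239$ \ (\cite{KP}) & $k\log(en/k)$ & $n$\\
$\eta_0\le\eta<\tau_2$ & $k^2$ & $n$\\
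$\tau_{j-1}\le\eta<\tau_j$, \ $j\ge3$ & $k^j$ & $n^{j/2}$
\end{tabular}
\end{center}
So $\eta_0$ is a barrier for all such algorithms, and not only for L1 regression: at $\eta_0$ the sample size jumps from $k$ to $k^2$. As $\eta\to1$ the exponent is $\Theta((1-\eta)^{-2})$.

Three things remain open. The lower bound is proved only in the two models above. The constant $C(\eta,j)$ comes from a compactness argument and is not explicit. Finally, the exponent just below $\eta=1/2$ is the least $j$ with $\tau_j\ge1/2$, and we show only that this integer lies between $6$ and $10$.

\subsection{Proof outline}

Suppose first that $\|w^*\|_2=1$ and $\sigma=0$. Write $Z=\ip x{w^*}$, and let $Y$ be the response. If $\eta<\tau_j$, the adversary cannot hide the first $j$ moments of $Z$ given $Y$. So some bounded function $f$ and some $i\le j$ make the Hermite tensor
\[
V=\frac1m\sum_tf(y_t)H_i(x_t)
\]
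correlate with $(w^*)^{\otimes i}$. If instead $\eta\ge\tau_j$, the adversary can hide these moments, and this yields the lower bound.

The difficulty is that the weights $f(y_t)$ are chosen after $X$ is seen, so $V$ need not be close to any expectation. We show that for \emph{every} choice of bounded weights, $V$ is the sum of a tensor $B$ with $\|B\|_F\le1$ and a tensor that a convex relaxation certifies to be uncorrelated with all sparse directions. By the contraction principle, this takes no more samples than certifying the same for random signs.

A tensor with $\|B\|_F\le1$ has only $O(1)$ large singular vectors, and one of them has constant correlation with $w^*$. Applied to the residuals of a current guess, this gives $O(1)$ new guesses, one of which is closer to $w^*$ by a constant factor. We alternate such steps with a pruning rule that keeps the list of guesses short.

\subsection{Related Work}

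\paragraph*{Corrupted responses.}
The threshold $\eta_0$ was found for dense signals by Dwork, McSherry and Talwar~\cite{DMT}, and extended to sparse signals in~\cite{KP}. Nonconvex $\ell_p$ regression has a higher threshold~\cite{WXT,KP}, but the convergence guarantees for reweighted least squares with $p<1$ in~\cite{PKV} are local. The efficient estimators of~\cite{BJK,DT,LSLC} need $\eta$ below a small constant. Diakonikolas, Gao, Kane, Pensia and Xie~\cite{DGKPX} give statistical and computational limits on the error rate under response contamination. We know of no earlier polynomial time algorithm that passes $\eta_0$ with $O(n)$ measurements, or with $\mathrm{poly}(k,\log n)$ measurements.

\paragraph*{List-decodable regression.}
The sum-of-squares algorithms of~\cite{KKK,RY} handle an inlier fraction $\alpha$ with $n^{O(1/\alpha^4)}$ samples, and~\cite{IK} achieves exact recovery. For dense signals, therefore, reaching $1/2$ with some large polynomial number of samples is not new. These algorithms also allow corrupted covariates, but do not exploit sparsity. A statistical query lower bound of $n^{\Omega(1/\sqrt\alpha)}$ appears in~\cite{DKPPS}. Its model is incomparable with ours: there the outliers may have arbitrary covariates, while here the adversary chooses which rows are inliers. Our pruning rule adapts the packing argument of that paper.

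\paragraph*{Single-index models and lower bounds.}
In the language of Damian, Pillaud-Vivien, Lee and Bruna~\cite{DPLB}, $\tau_j$ is the least corruption that raises the \emph{generative exponent} above $j$. For i.i.d.\ samples from a fixed model with generative exponent $j$, they obtain the sample complexity $n^{j/2}$, and Chen et al.~\cite{CWLYW} obtain $k^j$ in the sparse case. Label-conditioned moment tensors are also used in~\cite{DIKR}. Given the hard pair $(Z,Y)$, the proof of Theorem~\ref{thm:lower} follows these works and the hidden-direction method of~\cite{DKS17,DKS19,FGRVX}. See~\cite{DKRS} for another treatment of singular distributions, and~\cite{BB,AV} for $k^2$ barriers in related sparse regression models. What is new here is the sequence of thresholds, and an algorithm that attains these sample sizes against an adversary who sees $X$.

\paragraph*{Tensor relaxations.}
Bounding the Rademacher complexity of a semidefinite relaxation, and the Cauchy--Schwarz step for odd orders in Appendix~\ref{app:width}, follow Barak and Moitra's work on tensor completion~\cite{BM}.

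\section{Definitions and notation}

We write $\Phi$ and $\varphi$ for the standard normal CDF and density, and $g$ for a standard normal variable. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $n,k,m$. Note that $M_i\lesssim M_j$ for $i\le j$. Rows satisfying~\eqref{eq:inliers} are called \emph{inliers}. Running times count arithmetic operations.

Let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials. The moment condition in Definition~\ref{def:tau} says that $\E[h_i(Z)\mid Y]=0$ for $1\le i\le j$. Let $H_i(x)$ be the symmetric order-$i$ tensor with $\ip{H_i(x)}{u^{\otimes i}}=h_i(\ip xu)$ for all unit vectors $u$. For $x\sim N(0,I_n)$ and any tensor $P$, we have $\E\ip{H_i(x)}P^2\le\|P\|_F^2$.

If $g^1,\dots,g^i\sim N(0,I_n)$ are independent and $x=(g^1+\dots+g^i)/\sqrt i$, then
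\begin{equation}\label{eq:decouple}
H_i(x)=c_i\,\E[g^1\otimes\dots\otimes g^i\mid x],\qquad c_i=i^{i/2}/\sqrt{i!}\,.
\end{equation}
Indeed, both sides are symmetric, so it suffices to test against $u^{\otimes i}$ for unit $u$. The product $\prod_l\ip{g^l}u$ is orthogonal to $h_a(\ip xu)$ for $a\ne i$, and has inner product $1/c_i$ with $h_i(\ip xu)$.

\begin{definition}
A \emph{relaxation} of order $i$ and sparsity $s$ is a compact convex set $\K=-\K$ of order-$i$ tensors that contains $u^{\otimes i}$ for every $s$-sparse unit vector $u$, has diameter $n^{O(i)}$, and admits linear optimization in time $n^{O(i)}$. Its \emph{width} is
\[
W(\K)=\E\sup_{P\in\K}\Bigl\langle\frac1m\sum_{t=1}^mg_t^1\otimes\dots\otimes g_t^i,\ P\Bigr\rangle,
\]
where the $g_t^l\sim N(0,I_n)$ are independent.
\end{definition}

\begin{definition}
Given relaxations $\K_1,\dots,\K_j$ of sparsity $s$, the matrix $X$ is \emph{$(s,\delta)$-regular} if:
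\begin{itemize}
\item[(R1)] $\bigl|\frac1m\#\{t:\ip{x_t}u\le a\}-\Phi(a)\bigr|\le\delta$ for all $s$-sparse unit vectors $u$ and all $a\in\R$;
\item[(R2)] $\frac1m\sum_t|\ip{H_i(x_t)}P|\le\E|\ip{H_i(x)}P|+\delta$ for all $i\le j$ and $P\in\K_i$, where $x\sim N(0,I_n)$.
\end{itemize}
\end{definition}

\section{Regularity of Gaussian matrices}

The relaxations we use are constructed in Appendix~\ref{app:width}.

\begin{lemma}\label{lem:width}
Let $s\lesssim k$, let $i$ be fixed, and let $m\ge M_i$. There is a relaxation $\K_i$ with $W(\K_i)\lesssim\sqrt{M_i/m}$. The set $\K_1$ lies in the Euclidean unit ball. For $m\ge n$, the nuclear norm ball is a relaxation of order $2$ and width $\lesssim\sqrt{n/m}$.
\end{lemma}

\begin{lemma}\label{lem:regular}
Fix $j$ and $\delta,\delta'>0$, and let $s\lesssim k$. For a large enough constant $C$ and $m\ge CM_j$, the matrix $X$ is $(s,\delta)$-regular with probability $1-\delta'$. Condition (R1) fails with probability $e^{-\Omega(m)}$. So does (R2), if $j=1$, or if $j=2$ and $m\ge Cn$.
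\end{lemma}

\begin{proof}
Halfspaces with $s$-sparse normals have VC dimension $O(s\log\frac{en}s)\lesssim M_j$, so the claim about (R1) is the VC inequality.

For (R2), let $\Delta_i(X)\ge0$ be the supremum over $P\in\K_i$ of $\frac1m\sum_t|\ip{H_i(x_t)}P|-\E|\ip{H_i(x)}P|$. Let $\eps_t$ be independent random signs. Symmetrization and the contraction principle~\cite{LT} give
\[
\E\Delta_i\le2\,\E\sup_{P\in\K_i}\frac1m\sum_t\eps_t\ip{H_i(x_t)}P\le2c_iW(\K_i).
\]
The last step is Jensen's inequality applied to~\eqref{eq:decouple}, with $\eps_t$ absorbed into $g_t^1$. Lemma~\ref{lem:width} and Markov's inequality prove the first claim.

The function $\Delta_1$ is $m^{-1/2}$-Lipschitz in the Frobenius norm of $X$. When $\K_2$ is the nuclear norm ball, testing on its rank-one extreme points gives
\[
|\Delta_2(X)-\Delta_2(X')|\le\|X-X'\|_F\,(\|X\|+\|X'\|)/m .
\]
So $\Delta_2$ is $6m^{-1/2}$-Lipschitz on $\{\|X\|\le3\sqrt m\}$, a set of probability at least $1-e^{-m/2}$ for $m\ge n$. Extend it to a Lipschitz function on all matrices. For large $C$, both functions have median at most $\delta/2$, and Gaussian concentration finishes the proof.
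\end{proof}

The next lemma shows that adversarial weights can point in only a few directions.

\begin{lemma}[Main Lemma]\label{lem:direction}
Let $0<c<1$, let $X$ satisfy (R2) with $\delta\le c/4$, and let $i\le j$. Given any $f_1,\dots,f_m\in[-1,1]$, one can compute in time $(mn^i)^{O(1)}$ a list of at most $16/c^2$ unit vectors with the following property. If $u$ is an $s$-sparse unit vector and
\[
\Bigl|\frac1m\sum_tf_th_i(\ip{x_t}u)\Bigr|\ge c,
\]
then $\ip{\widehat u}u\ge c/3$ for some $\widehat u$ in the list.
\end{lemma}

\begin{proof}
Let $V=\frac1m\sum_tf_tH_i(x_t)$. By (R2), $\ip VP\le\|P\|_F+\delta$ for all $P\in\K_i$. The minimax theorem gives
\[
\min_{\|B\|_F\le1}\ \max_{P\in\K_i}\ip{V-B}P=\max_{P\in\K_i}\bigl(\ip VP-\|P\|_F\bigr)\le c/4 .
\]
Solve this convex program to accuracy $c/4$, obtaining $B$. Since $\pm u^{\otimes i}\in\K_i$, we have $|\ip B{u^{\otimes i}}|\ge c/2$.

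View $B$ as an $n\times n^{i-1}$ matrix. Then $u^\top BB^\top u\ge c^2/4$ and $\tr BB^\top\le1$. In an orthonormal eigenbasis of $BB^\top$, at most $8/c^2$ vectors have eigenvalue at least $c^2/8$. Output these vectors and their negatives. The other eigenvectors contribute at most $c^2/8$ to $u^\top BB^\top u$, so $\max_{\widehat u}\ip{\widehat u}u^2\ge c^2/8>(c/3)^2$.
\end{proof}

\section{Proof of main theorem}

We first make Definition~\ref{def:tau} stable under small errors.

\begin{lemma}\label{lem:witness}
The infimum defining $\tau_j$ is attained. Moreover, for $\eta<\tau_j$ there are $c\in(0,1)$ and a finite set $\F$ of piecewise linear functions $\R\to[-1,1]$ with the following property. Suppose that real random variables $Z,Y$ satisfy
\begin{itemize}
\item[(i)] $|\Pr[Z\le a]-\Phi(a)|\le c$ for all $a$;
\item[(ii)] $\E|h_i(Z)|\le\E|h_i(g)|+c$ for $1\le i\le j$;
\item[(iii)] $\Pr[|Y-Z|\le c]\ge1-\eta-c$.
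\end{itemize}
Then $|\E f(Y)h_i(Z)|\ge c$ for some $f\in\F$ and $1\le i\le j$.
\end{lemma}

\begin{proof}
Let $f_1,f_2,\dots$ be piecewise linear functions with rational nodes that are dense in the unit ball of $C([-\infty,\infty])$. If the second claim fails, then for every $\nu\ge2$ there is a counterexample $(Z_\nu,Y_\nu)$ for $c=1/\nu$ and $\F=\{f_1,\dots,f_\nu\}$. By (i), a subsequence converges in distribution on $\R\times[-\infty,\infty]$ to a pair $(Z,Y)$ with $Z\sim N(0,1)$. The sets $\{|y-z|\le\eps\}$ are closed, so (iii) gives $\Pr[Y=Z]\ge1-\eta$.

For every $A>0$, we have $\E\min(|h_i(Z_\nu)|,A)\to\E\min(|h_i(g)|,A)$. Together with (ii), this yields
\[
\limsup_\nu\E(|h_i(Z_\nu)|-A)_+\le\E(|h_i(g)|-A)_+ .
\]
Hence the $h_i(Z_\nu)$ are uniformly integrable, and $\E f_l(Y)h_i(Z)=0$ for all $l$. This means that $\E[h_i(Z)\mid Y]=0$ for $1\le i\le j$. Replacing infinite values of $Y$ by $0$ preserves this property and does not decrease $\Pr[Y=Z]$. So $\tau_j\le\eta$, a contradiction.

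The same limiting argument, applied to a minimizing sequence, shows that the infimum is attained.
\end{proof}

\paragraph*{Parameters.}
Take $c$ and $\F$ from Lemma~\ref{lem:witness}. Let $\alpha=1-\eta$ and $\ell=\lfloor1/\alpha\rfloor+1$. Since $\ell\alpha>1$, we can choose $0<\beta\le\min(c,\alpha/2)$ with
\begin{equation}\label{eq:beta}
\ell(\alpha-\beta)-\tbinom\ell2\beta>1 .
\end{equation}
Choose $A\ge4/c$ with $\Pr[|g|\notin[2/A,A]]\le\beta/2$. Set
\[
\theta=\frac c{2A},\qquad\mu=\frac{c^2}{72},\qquad K=\min\{n,\lceil(1+\mu^{-2})k\rceil\},\qquad s=\min\{n,2K\},\qquad\delta=\frac\beta8 .
\]
Call row $t$ \emph{typical} for a unit vector $u$ if $2/A\le|\ip{x_t}u|\le A$. By (R1),
\begin{equation}\label{eq:typical}
\text{for each $s$-sparse unit vector $u$, at most $\beta m$ rows are not typical.}
\end{equation}

\paragraph*{The procedure \textsc{Expand}.}
Given a $K$-sparse vector $w$, compute the residuals $e_t=y_t-\ip{x_t}w$. Sort the $|e_t|$, and take those nonzero values whose rank is a multiple of $\lceil\alpha m/2\rceil$. Multiply each by every integer power of $1+\theta$ that lies in $[1/(4A),A]$. This gives $O(1)$ \emph{scales} $r$.

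For each scale $r$, each $f\in\F$ and each $i\le j$, apply Lemma~\ref{lem:direction} with $f_t=f(e_t/r)$. For each vector $\widehat u$ obtained, output $w+\frac c3r\widehat u$ restricted to its $K$ largest entries in absolute value. Also output $w$. There are $O(1)$ outputs in all.

\begin{lemma}\label{lem:expand}
If $X$ is $(s,\delta)$-regular and~\eqref{eq:inliers} holds, then some output $w'$ of \textsc{Expand}$(w)$ satisfies
\[
\|w'-w^*\|\le\max\{(1-\mu)\|w-w^*\|,\ A\sigma\}.
\]
\end{lemma}

\begin{proof}
Let $\rho=\|w-w^*\|$. If $\rho\le A\sigma$, take $w'=w$. Otherwise let $u=(w^*-w)/\rho$, which is $s$-sparse, and let $Z_t=\ip{x_t}u$. Every inlier satisfies $|e_t-\rho Z_t|\le\sigma<\rho/A$.

\emph{Some scale is accurate.} By~\eqref{eq:typical}, there are at least $(\alpha-\beta)m\ge\alpha m/2$ typical inliers, and each has $|e_t|\in[\rho/A,2A\rho]$. The values $|e_t|$ in this interval have consecutive ranks, so one of them is selected. Hence some scale satisfies $r\le\rho\le(1+\theta)r$.

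\emph{Some direction is correlated with $u$.} Let $Y_t=e_t/r$. Every typical inlier satisfies
\[
|Y_t-Z_t|\le\theta A+\sigma/r\le c/2+2/A\le c.
\]
So the empirical distribution of $(Z_t,Y_t)$ satisfies (iii) of Lemma~\ref{lem:witness}. It satisfies (i) by (R1), and (ii) by (R2) with $P=u^{\otimes i}$. Lemmas~\ref{lem:witness} and~\ref{lem:direction} therefore produce $\widehat u$ with $\ip{\widehat u}u\ge c/3$. For $z=w+\frac c3r\widehat u$, using $\rho/2\le r\le\rho$,
\[
\|z-w^*\|^2\le\rho^2-\tfrac{c^2}9\,r(2\rho-r)\le\bigl(1-\tfrac{c^2}{12}\bigr)\rho^2\le(1-2\mu)^2\rho^2 .
\]

\emph{Thresholding loses little} (a standard step, cf.~\cite{SL}). We may assume $K<n$. Let $b$ be the smallest magnitude retained from $z$. At least $K-k$ retained coordinates lie outside the support of $w^*$, so $(K-k)b^2\le\|z-w^*\|^2$. Zeroing coordinates outside that support does not increase the error. Zeroing coordinates inside it moves $z$ by at most $\sqrt k\,b\le\mu\|z-w^*\|$. Hence $\|w'-w^*\|\le(1+\mu)(1-2\mu)\rho\le(1-\mu)\rho$.
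\end{proof}

\paragraph*{The procedure \textsc{Prune}.}
Let $\score(w)$ be the $\lceil(\alpha-\beta)m\rceil$-th smallest of the numbers $|y_t-\ip{x_t}w|$. Scan a given list in order of increasing score. Keep $w$ if and only if $\|w-w'\|>A\score(w)$ for every $w'$ kept so far.

\begin{lemma}\label{lem:prune}
Let $K\ge k$ be arbitrary. Suppose that~\eqref{eq:inliers} holds, and that~\eqref{eq:typical} holds with $s=\min\{n,2K\}$. Given a list of $K$-sparse vectors, \textsc{Prune} keeps at most $\lfloor1/\alpha\rfloor$ of them. For each input $w$, some kept vector $w'$ satisfies $\|w'-w^*\|\le(1+A^2)\|w-w^*\|+A\sigma$.
\end{lemma}

\begin{proof}
Considering the inliers that are typical for the direction of $w-w^*$ shows that $\score(w)\le\sigma+A\|w-w^*\|$. Each input $w$ is within $A\score(w)$ of a kept vector, which proves the second claim.

Let $I_w=\{t:|y_t-\ip{x_t}w|\le\score(w)\}$, so that $|I_w|\ge(\alpha-\beta)m$. Suppose $w'$ is kept before $w$ is kept. Every $t\in I_w\cap I_{w'}$ satisfies
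\[
|\ip{x_t}{w-w'}|\le2\score(w)<\tfrac2A\|w-w'\|,
\]
so $|I_w\cap I_{w'}|\le\beta m$ by~\eqref{eq:typical}. If $\ell$ vectors were kept, then by~\eqref{eq:beta} the union of their sets would have more than $m$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a constant $L$ with $(1-\mu)^L(1+A^2)\le1/2$, and start from the list $\{0\}$. In each round, repeat $L$ times the step of replacing every vector in the list by its outputs under \textsc{Expand}, and then apply \textsc{Prune}. The list always has constant size, so a round takes time $O(1)\cdot(mn^j)^{O(1)}$.

Suppose $X$ is regular, and let $\rho_t$ be the distance from $w^*$ to the list after $t$ rounds. Lemmas~\ref{lem:expand} and~\ref{lem:prune} give $\rho_{t+1}\le\rho_t/2+(A^3+2A)\sigma$. Therefore
\[
\rho_T\le2^{-T}\|w^*\|+2(A^3+2A)\sigma .
\]
With Lemma~\ref{lem:regular}, this proves the theorem in the two cases where the probability is $1-e^{-\Omega(m)}$.

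In general we amplify. Choose $\eta'\in(\eta,\tau_j)$ and $\eps\in(0,\frac12)$ with $\eta/(1-2\eps)\le\eta'$. By Lemma~\ref{lem:regular} there is $m_0\lesssim M_j$ such that a block of at least $m_0$ rows is regular, for the parameters belonging to $\eta'$, except with probability $(2e^2)^{-1/\eps}$. Split the rows into $b=\lfloor m/m_0\rfloor$ blocks of sizes between $m_0$ and $2m_0$.

The probability that at least $\eps b$ blocks are irregular is at most $2^b(2e^2)^{-b}\le e^{-m/m_0}$. Otherwise the regular blocks hold at least $(1-2\eps)m$ rows. Whatever the adversary does, one of them then has an outlier fraction of at most $\eta'$.

Run the algorithm with $\eta'$ on every block for $T+O(1)$ rounds. Pool the outputs, and apply \textsc{Prune} with parameter $\eta$ to the full data. This last step needs only (R1) for the full matrix, which fails with probability $e^{-\Omega(m)}$. Lemma~\ref{lem:prune} gives the stated list size and error.
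\end{proof}

\section{Values of the thresholds}

We now prove Proposition~\ref{prop:values}. For a pair $(Z,Y)$ as in Definition~\ref{def:tau}, write $O$ for the event $\{Y\ne Z\}$. We repeatedly use the fact that, among events of a given probability, $\E[\psi(Z)\one_O]$ is largest on a superlevel set of $\psi$ and smallest on a sublevel set.

\paragraph*{One moment.}
Let $t=\sqrt{2\log2}$, so that $\varphi(t)=\varphi(0)/2$. From $\E[Z\sign Y]=0$ we get
\[
\E[|Z|\one_O]\ge\tfrac12\E|Z|=\E[|Z|\one_{|Z|>t}].
\]
Hence $\Pr[O]\ge\Pr[|Z|>t]=\eta_0$.

Conversely, define $\psi:(t,\infty)\to(0,t)$ by $\varphi(\psi(z))=\varphi(z)+\varphi(t)$. It maps the measure $z\varphi(z)\,dz$ on $(t,\infty)$ to the same measure on $(0,t)$. Set $Y=Z$ if $|Z|\le t$, and $Y=-\sign(Z)\psi(|Z|)$ otherwise. Then $\E[Zf(Y)]=0$ for all bounded $f$, so $\tau_1=\eta_0$.

\paragraph*{Two moments: $\tau_2>0.31$.}
Let $r=4/3$ and $a=r-1/r=7/12$. Over the three mean-zero polynomials $q(z)\in\{az,\,-az,\,z^2-1\}$, put
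\[
U(z)=\max_qq(z)=\max(a|z|,z^2-1),\qquad V(z)=\max_q(-q(z))=\max(a|z|,1-z^2).
\]
Let $q_y$ attain the maximum in $V(y)$. Then $0=\E q_Y(Z)\le\E[U\one_O]-\E[V\one_{O^c}]$, that is, $\E[(U+V)\one_O]\ge\E V$.

The function $U+V$ is at most $1+a^2/4<1.09$ for $|z|\le1/r$. It equals $2a|z|$ for $1/r\le|z|\le r$, and increases with $|z|$ after that. So for $t=1.015$, the set $\{|z|>t\}$ is a superlevel set. Direct integration gives
\[
\tfrac12\E[(U+V)\one_{|Z|>t}]=2a\varphi(t)+\varphi(r)/r<0.4012,\qquad\tfrac12\E V=r\varphi(1/r)>0.4015 .
\]
Hence $\Pr[O]\ge\Pr[|Z|>1.015]>0.31$.

\paragraph*{Two moments: $\tau_2<0.32$.}
We corrupt exactly the event $|Z|>1$, which has probability less than $0.318$. The measures
\[
\nu_0(dy)=(1-y^2)\varphi(y)\,dy\ \text{ on }|y|<1,\qquad\nu_1(dz)=(z^2-1)\varphi(z)\,dz\ \text{ on }|z|>1
\]
have equal mass. The function $\chi(z)=z/(z^2-1)$ is injective on each domain, and $\chi(-1/z)=\chi(z)$.

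Under the substitution $y=-1/z$, the density ratio of $\nu_1$ to $\nu_0$ at $z=e^u>1$ is $\exp(4u-\sinh2u)$. This exceeds $1$ for small $u$ and crosses $1$ exactly once. As $\chi$ decreases on $(1,\infty)$, it follows that $|\chi|$ is stochastically larger under $\nu_1$ than under $\nu_0$. Both laws of $\chi$ are symmetric and integrable, so they are in convex order. By Strassen's theorem~\cite{Str}, there is then a coupling $\pi(dy,dz)$ of $\nu_0$ and $\nu_1$ under which $\chi(z)$ has conditional mean $\chi(y)$ given $y$.

Set $Y=Z$ on $\{|Z|<1\}$, and on $\{|Z|>1\}$ give $(Y,Z)$ the law $\pi(dy,dz)/(z^2-1)$. Then $Z\sim N(0,1)$, and for bounded $f$,
\[
\E[f(Y)(Z^2-1)]=\int f(y)\,d\pi-\int f\,d\nu_0=0,\qquad\E[f(Y)Z]=\int f(y)\chi(z)\,d\pi-\int f\chi\,d\nu_0=0 .
\]

\paragraph*{Lower bounds on $\tau_j$.}
We use the classical Christoffel bound on the atoms of a measure with given moments. Let $q=\lfloor j/2\rfloor$, $\Lambda_q(y,z)=\sum_{i=0}^qh_i(y)h_i(z)$, and $\Lambda_q(y)=\Lambda_q(y,y)$. The polynomial $z\mapsto\Lambda_q(y,z)^2/\Lambda_q(y)$ is nonnegative, has degree at most $j$, and has Gaussian mean $1$. Therefore
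\begin{equation}\label{eq:christoffel}
\E[\Lambda_q(Z)\one_{Y=Z}]\le\E[\Lambda_q(Y,Z)^2/\Lambda_q(Y)]=1 .
\end{equation}
The Hermite recurrences give $(h_i^2+h_{i-1}^2)'(y)=2y\,h_{i-1}(y)^2$. Pairing terms shows that $\Lambda_q$ is nondecreasing in $|y|$. Since $\Lambda_q(0)=\sum_{l\le q/2}\binom{2l}l4^{-l}\gtrsim\sqrt j$, we get $1-\tau_j=O(j^{-1/2})$.

For $j=10$ and $y^2\le1/2$,
\[
\Lambda_5(y)=\tfrac{15}8+\tfrac{15}8y^2-\tfrac54y^4+\tfrac34y^6-\tfrac18y^8+\tfrac1{120}y^{10}\ge\tfrac{15}8+\tfrac54y^2 .
\]
Let $t=\Phi^{-1}(3/4)=0.6744\ldots$. If $\Pr[Y=Z]\ge1/2$, the left side of~\eqref{eq:christoffel} is at least
\[
\E[\Lambda_5(Z)\one_{|Z|\le t}]\ge\tfrac{15}{16}+\tfrac54\bigl(\tfrac12-2t\varphi(t)\bigr)>1.02,
\]
a contradiction. Since the infimum is attained, $\tau_{10}>1/2$.

\paragraph*{Upper bounds on $\tau_j$.}
We use the polynomial reproduction property of B-splines~\cite{SF}, in probabilistic form. Let $N=j+1$, and let $S=U_1+\dots+U_N$ be a sum of independent uniform variables on $[-\frac12,\frac12]$, with density $b_N$. For $\Delta>0$, set $Z'=\Delta S$ and $Y'=\Delta(S\bmod1)$, with the remainder taken in $[-\frac12,\frac12)$.

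The variable $Y'$ is uniform and independent of any $j$ of the $U_l$. Each monomial in the expansion of $S^i$, for $i\le j$, involves at most $j$ of them. So the first $j$ moments of $Z'$ given $Y'$ do not depend on $Y'$.

The density of $Z'$ is at most $R\varphi$, where
\[
R=\sup_x\frac{b_N(x)}{\Delta\varphi(\Delta x)} .
\]
With probability $1/R$, let $(Z,Y)=(Z',Y')$. Otherwise draw $Z$ from the remaining part of the Gaussian density, and draw $Y$ independently with the law of $Y'$. Then $Z\sim N(0,1)$, and the choice of branch is independent of $Y$. So the first $j$ conditional moments of $Z$ are constant, and hence Gaussian. Since $Y'=Z'$ when $|S|<1/2$,
\[
1-\tau_j\ge\Pr[|S|<\tfrac12]/R .
\]
The following estimates, proved in Appendix~\ref{app:spline}, give $1-\tau_j=\Omega(j^{-1/2})$ and $\tau_5<1/2$. This completes the proof of Proposition~\ref{prop:values}.

\begin{fact}\label{fact:spline}
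For $\Delta^2=12/N$, we have $R=O(1)$ and $\Pr[|S|<\frac12]=\Omega(N^{-1/2})$. For $N=6$ and $\Delta^2=15/8$, we have $R<1.018$ and $\Pr[|S|<\frac12]>0.511$.
\end{fact}

\section{Lower bounds}

Let $(Z,Y)$ attain $\tau_{j-1}$. Define $P_w$ by $x=Zw+(I-ww^\top)x'$ and $y=Y$, where $x'\sim N(0,I_n)$ is independent of $(Z,Y)$. Then $x\sim N(0,I_n)$ and $\Pr[y\ne\ip xw]=\tau_{j-1}$. Put $\lambda_i(y)=\E[h_i(Z)\mid Y=y]$. We have $\lambda_0=1$, $\lambda_1=\dots=\lambda_{j-1}=0$, and $\E\lambda_i(Y)^2\le1$ for all $i$.

Draw $w$ by choosing a uniformly random $k$-subset $S$ of the coordinates, and then a uniformly random unit vector supported on $S$. Let $w'$ be an independent copy with support $S'$, and set
\[
\xi=\ip w{w'},\qquad\Psi=\sum_{i\ge j}|\xi|^i=\frac{|\xi|^j}{1-|\xi|}.
\]

\begin{lemma}\label{lem:overlap}
Under the hypotheses of Theorem~\ref{thm:lower}, $m\|\Psi\|_{L^p}\le1/200$ and $\Pr[|\xi|\ge1/2]\le10^{-2p}$.
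\end{lemma}

\begin{proof}
Write $w=v/\|v\|$ and $w'=v'/\|v'\|$, where $v,v'$ are standard Gaussian on $S,S'$. The norms are independent of $(w,w')$. Given the supports, $\ip v{v'}$ is a quadratic polynomial in Gaussians with variance $J=|S\cap S'|$. So for an integer $r\ge1$, hypercontractivity gives
\[
k^{2r}\,\E\xi^{2r}\le\E\ip v{v'}^{2r}\le(2r)^{2r}\,\E J^r .
\]
The $a$-th factorial moment of $J$ is at most $(k^2/n)^a$, and the Stirling numbers of the second kind satisfy $\left\{{r\atop a}\right\}\le\binom rar^{r-a}$. Thus $\E J^r\le(k^2/n+r)^r$, and
\[
\|\xi\|_{L^{2r}}\le2r\sqrt{1/n+r/k^2}\le3r^{3/2}/\kappa .
\]
Since $m\ge1$, we have $\kappa\ge C_jp^{3/2}$. The second claim now follows from Markov's inequality with $r=p$.

Next, $|\xi|$ is stochastically dominated by $|u_1|$, where $u$ is uniform on the unit sphere of $\R^k$. As $k\ge4p+2$, the Beta integral gives
\[
\E(1-u_1^2)^{-2p}=\prod_{l=1}^{2p}\frac{k-2l}{k-1-2l}\le2^{2p}.
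\]
Hence $\|(1-|\xi|)^{-1}\|_{L^{2p}}\le4$. By Cauchy--Schwarz, $\|\Psi\|_{L^p}\le4\bigl(3(jp)^{3/2}/\kappa\bigr)^j$, which proves the first claim for large $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Statistical queries.} Let $E$ be a set of vectors $w$ of probability $\eps>0$, and let $P_E$ be the average of $P_w$ over $w\in E$. Consider
\[
L_E(x,y)=\sum_{i\ge0}\lambda_i(y)\,\E[h_i(\ip xw)\mid w\in E].
\]
The terms are orthogonal in $L^2(Q)$, and $\E_xh_i(\ip xw)h_i(\ip x{w'})=\xi^i$. By H\"older's inequality and Lemma~\ref{lem:overlap},
\begin{equation}\label{eq:chi}
\|L_E-1\|_{L^2(Q)}^2\le\E[\Psi\mid w,w'\in E]\le\frac{\eps^{-2/p}}{200m}.
\end{equation}
Moreover, $L_E$ is the density of $P_E$ with respect to $Q$. To see this, replace $Z$ by $\gamma Z+\sqrt{1-\gamma^2}\,g$ with $0<\gamma<1$. By Mehler's formula, the resulting mixture has as its density the same series with the $i$-th term multiplied by $\gamma^i$. As $\gamma\to1$, these mixtures converge weakly to $P_E$, and their densities converge to $L_E$ in $L^2(Q)$.

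The oracle answers a query $F$ with $\mu_Q=\E_QF$ whenever this is valid, and with $\mu_w=\E_{P_w}F$ otherwise. If $\mu_Q$ is invalid, then $D=|\mu_w-\mu_Q|$ satisfies $D>1/m$ and $mD^2>\mu_w(1-\mu_w)$. In that case
\[
\Var_QF\le\mu_Q(1-\mu_Q)\le\mu_w(1-\mu_w)+D<2mD^2 .
\]
Let $E$ be the set of $w$ for which $\mu_Q$ is invalid and $\mu_w>\mu_Q$. If it has probability $\eps>0$, then
\[
\sqrt{\Var_QF/(2m)}<\E_{P_E}F-\mu_Q\le\sqrt{\Var_QF}\;\|L_E-1\|_{L^2(Q)} .
\]
By~\eqref{eq:chi}, this forces $\eps\le10^{-p}$. The same bound holds for $\mu_w<\mu_Q$.

Fix the algorithm's randomness, and consider its run when every answer is $\mu_Q$. This is the actual run for all $w$ outside a set of probability $2\cdot2^p10^{-p}$, and its outputs do not depend on $w$. If $w$ and $w'$ are both within $1/2$ of a fixed vector, then $\xi\ge1/2$. So by Lemma~\ref{lem:overlap}, each output is within $1/2$ of $w$ with probability at most $10^{-p}$. The success probability is therefore at most $3\cdot5^{-p}$.

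\emph{Low-degree tests.} Expanding $F$ in a Hermite basis adapted to $w$ gives $\E_w\E_{P_w^m}F=\E_{Q^m}[FL]$, where
\[
L=\E_w\sum_{i_1+\dots+i_m\le p}\ \prod_{t=1}^m\lambda_{i_t}(y_t)\,h_{i_t}(\ip{x_t}w).
\]
The terms are orthogonal under $Q^m$. In a nonvanishing term, every nonzero $i_t$ is at least $j$. Grouping terms by the number $b$ of nonzero indices,
\[
\|L-1\|_{L^2(Q^m)}^2\le\sum_{b=1}^p\binom mb\E\Psi^b\le\sum_{b\ge1}(m\|\Psi\|_{L^p})^b\le\frac1{199}.
\]
The claim follows by Cauchy--Schwarz.
\end{proof}

\section*{Appendix}
\appendix

\section{Relaxations of small width}\label{app:width}

We prove Lemma~\ref{lem:width}. Write $G=\sum_{t=1}^mg_t^1\otimes\dots\otimes g_t^i$, so that $mW(\K)=\E\sup_{P\in\K}\ip GP$. For $i\ge2$ we give two relaxations, one for each term in the definition of $M_i$. We use the following inequality.

\begin{fact}[{\cite[Theorem I]{Tropp}}]\label{fact:tropp}
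Let $D_t$ be independent mean-zero $d_1\times d_2$ random matrices. Put $v=\max\{\|\sum_t\E D_tD_t^\top\|,\|\sum_t\E D_t^\top D_t\|\}$ and $L^2=\E\max_t\|D_t\|^2$. Then
\[
\Bigl(\E\bigl\|\textstyle\sum_tD_t\bigr\|^2\Bigr)^{1/2}\lesssim\sqrt{v\log(d_1+d_2)}+L\log(d_1+d_2).
\]
\end{fact}

We also use that every fixed moment of $\max_{t,l}\|g_t^l\|^2$ is bounded by the corresponding power of $O(n+\log m)$.

\paragraph*{Order one.}
Take $\K=\{P:\|P\|_2\le1,\ \|P\|_1\le\sqrt s\}$. For $P\in\K$, the product $\ip GP$ is at most twice the Euclidean norm of the $s$ largest entries of $G\sim N(0,mI_n)$. So $W(\K)\lesssim\sqrt{s\log(en/s)/m}$.

\paragraph*{The sparse relaxation.}
Take $\K=\{P:\|P\|_1\le s^{i/2}\}$, with the entrywise $\ell_1$ norm. Each entry of $G$ is a degree-$i$ polynomial in Gaussians with second moment $m$. By hypercontractivity its $L^r$ norm is at most $r^{i/2}\sqrt m$. Taking $r=2\log n$ gives $\E\|G\|_\infty\lesssim\sqrt m\log^{i/2}n$, so $W(\K)\lesssim\sqrt{(s\log n)^i/m}$.

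\paragraph*{Even order $i=2q$.}
Let $N=n^q$ and $m\ge N$. View tensors as $N\times N$ matrices, and let $\K$ be the unit ball of the nuclear norm. Then $mW(\K)=\E\|G\|$. Here $G=\sum_tu_tv_t^\top$, where $u_t,v_t$ are independent tensor products of $q$ Gaussian vectors.

For $q=1$, $G$ is distributed as $(X^\top X)^{1/2}X'$ with $X'$ an independent $n\times n$ Gaussian matrix. So $\E\|G\|\le2\sqrt n(\sqrt m+\sqrt n)$, and $W(\K)\lesssim\sqrt{n/m}$.

For general $q$, apply Fact~\ref{fact:tropp} with $v=mN$ and $L\lesssim(n+\log m)^q\lesssim\sqrt{mN}$. This gives $W(\K)\lesssim\sqrt{N/m}\,\log n$.

\paragraph*{Odd order $i=2q+1\ge3$.}
Let $N=n^q$ and $m\ge\sqrt nN=n^{i/2}$. View a tensor $P$ as an $n\times N^2$ matrix. Let $\K$ consist of those $P$ for which there are $\Sigma,\Gamma$ with
\[
\begin{pmatrix}\Sigma&P\\P^\top&\Gamma\end{pmatrix}\succeq0,\qquad\tr\Sigma\le1,\qquad\tr\Gamma\le1,\qquad\Gamma_{bc,b'c'}=\Gamma_{bb',cc'}\quad\text{for all }b,c,b',c'\in[N].
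\]
This set is symmetric and is described by a semidefinite program. It contains $u^{\otimes i}$ for every unit vector $u$: take $\Sigma=uu^\top$ and $\Gamma=u^{\otimes2q}(u^{\otimes2q})^\top$.

The slices of $G$ are the $N\times N$ matrices $G_a=\sum_tg_{t,a}u_tv_t^\top$ for $a\in[n]$, where $u_t,v_t$ are as above and the $g_{t,a}$ are independent standard normals. Write the block matrix as a Gram matrix and apply Cauchy--Schwarz. Then use the symmetry of $\Gamma$. This gives
\[
\ip GP^2\le\sum_a\vect(G_a)^\top\Gamma\vect(G_a)=\sum_a\ip{G_a\otimes G_a}\Gamma .
\]
Let $\E'$ denote expectation given the $u_t$ and $v_t$. Put $z_t=u_t\otimes v_t$ and $D_a=G_a\otimes G_a-\E'[G_a\otimes G_a]$. Since $\E'[\vect(G_a)\vect(G_a)^\top]=\sum_tz_tz_t^\top$, and $\Gamma\succeq0$ has trace at most $1$,
\begin{equation}\label{eq:odd}
(mW(\K))^2\le\E\Bigl\|\sum_aD_a\Bigr\|+n\,\E\Bigl\|\sum_tz_tz_t^\top\Bigr\| .
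\end{equation}

For the second term, apply Fact~\ref{fact:tropp} to the matrices $z_tz_t^\top-I$. Here $v\le m(n+2)^{2q}\lesssim mN^2$ and $L\lesssim(n+\log m)^{2q}\lesssim N^2+m$. So this term is at most a constant times $n(m+N^2)\log n\lesssim m\,n^{i/2}\log n$.

For the first term, the $D_a$ are i.i.d.\ and mean-zero under $\E'$, and both $v$ and $L^2$ are at most $4n\,\E'\|G_1\|^4$. Norms of Gaussian vectors have comparable moments~\cite{LT}, so $(\E'\|G_1\|^4)^{1/2}\lesssim\E'\|G_1\|^2$. Hence
\[
\E\Bigl\|\sum_aD_a\Bigr\|\lesssim\sqrt n\,\log n\cdot\E\|G_1\|^2 .
\]
Finally, apply Fact~\ref{fact:tropp} to $G_1$. Here $v=mN$ and $L^2\lesssim\log(em)(n+\log m)^{2q}\lesssim mN$, because $N\le m^{2q/(2q+1)}$. Thus $\E\|G_1\|^2\lesssim mN\log^2n$. Substituting into~\eqref{eq:odd} gives $W(\K)^2\lesssim n^{i/2}\log^3n/m$. \qed

\section{Facts about sums of uniform variables}\label{app:spline}

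We prove Fact~\ref{fact:spline}.

\paragraph*{General $N$.}
For $0\le x\le N/2$, let $\lambda=12x/N\le6$. Exponential tilting gives $b_N(x)=e^{-\lambda x}(\E e^{\lambda U_1})^N\,\widetilde b(x)$, where $\widetilde b$ is the density of the tilted sum. This density is log-concave with variance $\Omega(N)$, so it is $O(N^{-1/2})$ everywhere. Also $\E e^{\lambda U_1}\le e^{\lambda^2/24}$. Hence $b_N(x)=O(N^{-1/2}e^{-6x^2/N})$, which says that $R=O(1)$ for $\Delta^2=12/N$.

Since $S$ is symmetric and unimodal with variance $N/12$, Chebyshev's inequality gives $\Pr[|S|<\frac12]=\Omega(N^{-1/2})$.

\paragraph*{The case $N=6$.}
The density $b=b_6$ is even, vanishes beyond $3$, and equals
\[
\tfrac{11}{20}-\tfrac{x^2}2+\tfrac{x^4}4-\tfrac{x^5}{12}\ \text{ on }[0,1],\qquad\tfrac{(3-x)^5-6(2-x)^5}{120}\ \text{ on }[1,2],\qquad\tfrac{(3-x)^5}{120}\ \text{ on }[2,3].
\]
Integration gives $\Pr[|S|<\frac12]=5887/11520>0.511$.

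Let $\Delta^2=15/8$ and $r(x)=b(x)/(\Delta\varphi(\Delta x))$. Then $(\log r)'=-D/b$, where $D(x)=-b'(x)-\frac{15}8xb(x)$. We locate the maximum of $r$ from the sign of $D$.
\begin{itemize}
\item On $[2,3)$, we have $-b'/b=5/(3-x)>\frac{15}8x$, so $D>0$.
\item On $[1,2]$, with $u=x-1$,
\[
192D=2+8u-6u^2+8u^3-u^3(40u-45u^2+15u^3).
\]
The last bracket is at most $100/9<12$. So $192D\ge2+8u-6u^2-4u^3\ge0$.
\item On $[0,1]$, we have $96D=x\,d(x)$, where
\[
d(x)=-3-6x^2+40x^3-45x^4+15x^5,\qquad d'(x)=3x(-4+40x-60x^2+25x^3).
\]
The cubic factor starts at $-4$, increases, and then decreases to the value $1$ at $x=1$. So $d$ first decreases and then increases. Since $d(0)<0$, $-0.18<d(0.75)<0$ and $d(0.8)>0$, it changes sign exactly once, at some $x_0\in(0.75,0.8)$.
\end{itemize}
Thus $R=r(x_0)$. On $[0.75,x_0]$ we have $b>0.3$, so $(\log r)'\le0.8\cdot0.18/(96\cdot0.3)=0.005$. Since $r(0.75)<1.0177$, we conclude that $R<1.0177\,e^{0.00025}<1.018$. \qed

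\end{document}
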